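\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\PSL}{\mathit{PSL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Exact triangles and mutation of arborescent tangles in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot which a $2$-sphere cuts into two four-ended
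tangles, $T$ and $T'$. A \emph{mutant} of $K$ is obtained by giving $T$ a
half-turn about one of three perpendicular axes and gluing it back. Mutant knots
have the same Jones polynomial, and it is an old question whether they have the
same Khovanov homology. Bar-Natan outlined an argument in 2005 \cite{BN}, but it
has gaps. With $\Z/2$ coefficients, invariance was proved by Bloom \cite{Bloom}
and Wehrli \cite{Wehrli}. Jaeger \cite{Jaeger} treated reduced
$\mathfrak{sl}(N)$ homology for odd $N$ and orientation-preserving mutations.
Recently Kotelskiy, Watson and Zibrowius proved that \emph{reduced} Khovanov
homology is invariant over every field \cite{KWZ-mutation}.

This paper concerns the original, unreduced homology $\Kh(K;\Q)$. Outside
characteristic $2$, it depends on a differential on the reduced homology as well
as on the reduced homology itself, so the last result does not apply. The closest
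earlier theorem that we know is due to Lambert-Cole \cite{LC}, who requires a
suitable closure of $T$ to be an unlink.

Call a tangle \emph{arborescent} if it can be built from single crossings by
tangle sums and quarter-turns. These are Conway's algebraic tangles. The main
result is:

\begin{theorem}\label{thm:main}
Suppose that at least one of $T$ and $T'$ is arborescent, and let $K'$ be any of
the three corresponding mutants of the knot $K$. Then
\[
      \Kh(K;\Q)\cong \Kh(K';\Q)
\]
as bigraded vector spaces.
\end{theorem}

The other tangle is arbitrary, and the mutation may preserve or reverse the
orientations of the strands. One consequence is the following.

\begin{corollary}\label{cor:permute}
If a knot diagram contains a sum $T_1+\dots+T_m$ of arborescent tangles, then
permuting the summands does not change the rational Khovanov homology. In
particular, the rational Khovanov homology of a pretzel or Montesinos knot is
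independent of the order of its parameters.
\end{corollary}

We do not settle the case in which neither tangle is arborescent. For arbitrary
tangles we obtain a restriction on any counterexample. The complex of a tangle is
described by curves on a four-punctured sphere, and mutation changes only the
signs of local systems on the closed curves \cite{KWZ}. This matters only for a
curve shared by the two sides. We show that the winding numbers of a shared curve
about three of the punctures are always $(n,n,-2n)$, in some order. So if any one
of them vanishes, they all do. A tangle sum has a symmetry which controls just one
winding number, and Theorem~\ref{thm:main} follows by induction.

The argument has a parallel in the arrangement of skein triangles found by Kronheimer and
Mrowka for the instanton homology of webs \cite{KM}. Their triangle has a hidden
symmetry of order three, and two triangles with a common vertex splice together
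to give a complex of period four \cite[Sections 9 and 10]{KM}. Both features
have analogues here, with matrix factorizations in place of gauge theory. Where they study
the Euler characteristic of the periodic complex, we use its Massey product, as an
obstruction. The symmetry then carries a few local calculations to every slope.

Two ideas are borrowed. Kotelskiy, Watson and Zibrowius used matrix
factorizations and taut curves to show that the curves of a tangle do not wrap
around one of the punctures \cite{KWZ-linear,KWZ-mutation}.
Lemma~\ref{lem:no-bend} is their argument, which we need for complexes that do
not come from tangles. The second-order homotopy in Lemma~\ref{lem:type} is the
tautological class of Gorsky, Hogancamp and Mellit \cite{GHM}, brought to Khovanov
homology by Sano \cite{Sano}. Here it is applied with both relative orientations
of the two strands.

Fuller statements are given in section~\ref{sec:statements}.

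\section{Review of the Khovanov complex of a tangle}
\label{sec:review}

We work over $\C$, which does not affect dimensions. Linear forms have $q$-degree
$2$, and shifts in $q$-degree are omitted from the notation.

\paragraph{Factorizations.} Attach variables $y_1,y_2,y_3,y_4$ to the NW, SW, SE
and NE ends of a tangle. Put
\[
  X=y_1+y_4,\qquad Y=y_1+y_3,\qquad Z=y_1+y_2,
\]
so that $R=\C[y_1,\dots,y_4]/(\sum y_i)=\C[X,Y,Z]$ and
$\frac13\sum y_i^3=XYZ$. Write $[a;b]$ for the matrix factorization with an even
generator $e$, an odd generator $f$, and $de=af$, $df=be$. The shift of parity is
written $\langle1\rangle$. To the horizontal and vertical smoothings we assign
\[
     \circ=[X;YZ],\qquad \bullet=[XY;Z]\cong[Z;XY]\langle1\rangle .
\]
The second is also the factorization of the web with one wide edge. Recording an
even map by its coefficients on $e$ and $f$, we have morphisms
$S=(1,Y):\circ\to\bullet$ and $S'=(Y,1):\bullet\to\circ$. The two crossings are
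assigned the complexes
\[
   \sigma=(\circ\xrightarrow{S}\bullet),\qquad
   \sigma'=(\bullet\xrightarrow{S'}\circ).
\]

\paragraph{Diagrams.} A \emph{diagram} is a connected planar $4$-valent graph,
with four ends or none, with the half-edges at each vertex numbered as above. Its
\emph{edge ring} $A$ has a variable for each half-edge. The two halves of an
internal edge carry opposite variables, and the four variables at a vertex sum to
zero. For a diagram with four ends and $n$ vertices, $A$ is a polynomial ring in
$n+2$ variables containing $R$. Given a factorization of $XYZ$ at each vertex, the
tensor product over $A$ is a factorization of $XYZ$ over $R$. Using $\sigma$ and
$\sigma'$ at the crossings of a tangle diagram $T$, we obtain a complex of
factorizations, $C(T)$.

If the diagram is oriented, put $y=x_e$ at the tail of an edge $e$ and $y=-x_e$
at its head. This identifies $C(T)$ with Rasmussen's form of the
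Khovanov--Rozansky complex for the potential $x^3/3$
\cite[Section 2]{Rasmussen}, up to shifts determined by the numbers of positive
and negative crossings. (For the unoriented point of view, compare
\cite{Ballinger}.) For a knot $K$, taking homology with respect to the
differential of the factorizations leaves a complex $P(K)$ of $\C[x]$-modules,
where $x$ is any one edge variable. The homology of $P(K)/x$ is the reduced
Khovanov homology, and that of $P(K)/x^2$ is the unreduced homology, up to
mirroring \cite{KR,Rasmussen,Hughes}.

\begin{lemma}\label{lem:deloop}
Place $\circ$ or $\bullet$ at each vertex of a four-ended diagram, and suppose
that the corresponding smoothing has $k$ circles. Up to a parity shift depending
only on the diagram, the tensor product is homotopy equivalent over $R$ to a sum
of $2^k$ copies of $\circ$ or of $\bullet$, according as the two open arcs are
horizontal or vertical. For a closed diagram, the homology is free over $\C[x]$.
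\end{lemma}

\begin{proof}
Up to parity, the factor at a vertex $c$ is $[a_c;b_c]$, where $a_c$ is the sum of
the two variables on a chosen arc of the smoothing. The tensor product is the
Koszul factorization of a linear map $a:\C^n\to A$ and an element
$b\in\C^n\otimes A$. Modulo the $a_c$, the variables along a component $O$ of the
smoothing are $\pm z_O$ for a single variable $z_O$. Moreover
$b_c\equiv z_O^2-z_{O'}^2$, where $O$ contains the chosen arc at $c$ and $O'$
contains the other.

Let $\epsilon_O\in\C^n$ have as its $c$-th entry the number of chosen arcs at $c$
lying on $O$, minus the number of other arcs. Then $b\equiv\sum z_O^2\epsilon_O$.
Since the diagram is connected, the only relation among the $\epsilon_O$ is that
their sum is zero. Suppose the open arcs are horizontal. Then $a(\epsilon_O)$ is
$0$ for a circle and $X$ for the top arc. Extend these $k+1$ vectors to a basis.
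After row operations, the factorization becomes
\[
   [X;b_0]\otimes\bigotimes_{\text{circles }O}[0;z_O^2-y_2^2]
          \otimes\bigotimes_i[a'_i;b'_i].
\]
The quotient $A/(a)$ is a polynomial ring on $y_1$, $y_2$ and $k$ further
variables, so the $n-k-1$ linear forms $a_i'$ are independent modulo $R$. We can
therefore exclude variables \cite{KR}, first using the $a_i'$ and then the
quadrics. What remains is $[X;YZ]\langle k\rangle$, over a ring which is free of
rank $2^k$ over $R$. The vertical and closed cases are the same.

Changing one smoothing either changes $k$ by one or exchanges horizontal and
vertical open arcs, but not both. It also changes by one the number of vertices
carrying $\bullet$. So the parity is constant.
\end{proof}

\paragraph{The algebra.} Up to homotopy there are no odd morphisms between
$\circ$ and $\bullet$. The even ones form an algebra $\B$, with
\[
 \End(\circ)=\C[Y,Z]/(YZ),\qquad \End(\bullet)=\C[X,Y]/(XY).
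\]
The maps $S$ and $S'$ generate the remaining morphisms freely over $\C[Y]$, and
they are killed by $X$ and $Z$. Write $S^l$ for an alternating product of $l$
factors $S$ and $S'$, so that $S^2=Y$. The central elements $X$, $Y$, $Z$ have
pairwise products zero. This is the algebra of \cite{KWZ}.

\paragraph{Curves.} Let $\Sigma$ be a sphere with four punctures $p_X$, $p_Y$,
$p_Z$ and $*$. Represent $\bullet$ by an arc from $p_X$ to $p_Y$, and $\circ$ by
an arc from $p_Y$ to $p_Z$.

A \emph{band} is a complex over $\B$ whose terms are arranged in a cycle. Each
vertex of the cycle is $\circ\otimes W$ or $\bullet\otimes W$, for a fixed
finite-dimensional vector space $W$. Consecutive vertices are joined by one arrow,
pointing either way, which is an invertible matrix times a label. The labels are
alternately positive powers of $S$ and positive powers of $X$ or $Z$. The
composite of the matrices around the cycle is the \emph{monodromy}. A band
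determines a closed curve in $\Sigma$, which we require to be primitive: traverse
an arc for each vertex, and turn about the appropriate puncture for each arrow,
anticlockwise if the arrow points forward. A \emph{string} is defined similarly,
with an interval in place of the cycle.

The \emph{class} $w=(w_X,w_Y,w_Z)$ of a band consists of the signed total
exponents of $X$, $Y$ and $Z$, with $S^l$ counted as $Y^{l/2}$. These are the
winding numbers of its curve in the plane $S^2\setminus\{*\}$. The $q$-grading
forces
\begin{equation}\label{eq:sum-zero}
      w_X+w_Y+w_Z=0 .
\end{equation}
We use the following results. The first two are from
\cite[Theorem 1.5 and Section 5]{KWZ}, and the third is from
\cite[Sections 3 and 4]{HKK}.

\begin{enumerate}
\item[(C1)] Every finite bigraded complex over $\B$ is homotopy equivalent to a
direct sum of strings and bands, and the curves which appear are invariants.
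\item[(C2)] For two strings or bands, the bigraded dimension of the homology of
the morphism complex depends only on the graded curves and the dimensions of the
spaces $W$, unless both are bands on the same curve. In that case there is one
further summand, a shift of $H^*(S^1;\Hom(W_1,W_2))$. It is non-zero exactly when
the two monodromies have a common eigenvalue.
\item[(C3)] With the $q$-grading forgotten, complexes over $\B$ form the
subcategory of the topological Fukaya category of $\Sigma$ generated by the two
arcs. The curve of a string or band is still an isomorphism invariant. A mapping
class fixing $*$ induces an $A_\infty$ autoequivalence of this subcategory, which
moves each curve by that mapping class.
\end{enumerate}

\section{Statement of the results}
\label{sec:statements}

The induction passes through complexes which do not come from tangles, so we
isolate the properties that are needed.

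A \emph{filtered factorization} is a finite direct sum $M=\bigoplus M^i$ of free
$\Z/2$-graded $R$-modules, with an odd operator $d=d_0+d_1+\cdots$ satisfying
$d^2=XYZ$. Here $d_j$ maps $M^i$ to $M^{i+j}$ and has $q$-degree $3-3j$. We
require each $(M^i,d_0)\langle i\rangle$ to be homotopy equivalent to a finite sum
of copies of $\circ$ and $\bullet$. By homological perturbation we can take it to
be equal to such a sum, whenever convenient. The operator $d_1$ makes these sums
into a complex $D(M)$ over $\B$. By Lemma~\ref{lem:deloop}, the total complex of
$C(T)$ is an example, after an overall parity shift.

\begin{definition}
Let $V$ be one of $X$, $Y$, $Z$. We say that $M$ has \emph{type} $V$ if $D(M)$
has an endomorphism $\xi$ of degree $-1$ such that $d\xi+\xi d=V$, and such that
the chain map $V'\xi$ is null-homotopic for each of the other two variables $V'$.
A closed curve \emph{occurs in type} $V$ if it is the curve of a band in the
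decomposition of $D(M)$, for some $M$ of type $V$.
\end{definition}

The condition on $\xi$ passes to homotopy equivalent complexes and to direct
summands. We shall see that if $T$ has no closed components, then $C(T)$ has type
$X$, $Y$ or $Z$ according as the NW end is joined to the NE, SE or SW end.

\begin{theorem}\label{thm:shared}
If a closed curve occurs in two different types, then its class is a permutation
of $(n,n,-2n)$ for some integer $n$.
\end{theorem}

Call $M$, of type $V$, \emph{rigid} if no band of non-zero class in $D(M)$ has a
curve that occurs in a type other than $V$.

\begin{theorem}\label{thm:rigid}
If $T$ is an arborescent diagram without closed components, then $C(T)$ is rigid.
\end{theorem}

The version of Theorem~\ref{thm:main} that we shall deduce is the following. The
case $j=1$ is contained in \cite{KWZ-mutation}, and $j=2$ is
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
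For $K$ and $K'$ as in Theorem~\ref{thm:main} and every $j\ge1$, the complexes
$P(K)/x^j$ and $P(K')/x^j$ have isomorphic bigraded homology.
\end{theorem}

\section{Calculations for tangle sums}
\label{sec:sums}

Each crossing has type $Y$: we can take $\xi$ to be $S'$ or $S$, and then
$X\xi=Z\xi=0$. The next lemma produces all the other examples that we need.

\begin{lemma}\label{lem:type}
Place a filtered factorization with a type at each vertex of a four-ended diagram.
Join the half-edges at each vertex in pairs according to its type, and suppose
that this gives two strands and no closed components. Then, after a parity shift,
the tensor product is a filtered factorization, and it has the type given by the
two strands.
\end{lemma}

\begin{proof}
It is a filtered factorization by Lemma~\ref{lem:deloop}. For the type, we work
with complexes in the homotopy category of factorizations over the edge ring. The
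homotopy $\xi_c$ at each vertex acts on the tensor product, with the usual signs.

Orient both strands. Let the first strand enter its $r$-th vertex by a half-edge
with variable $-x_{r-1}$, and leave by one with variable $x_r$, for
$1\le r\le m$. If this vertex is $c$, of type $V_c$, then $x_r-x_{r-1}=\pm V_c$.
Put $\eta_r=\pm\xi_c$ with the same sign, and $\eta=\sum\eta_r$. Then
$[d,\eta]=x_m-x_0$, which is $\pm V$ for the type $V$ given by the strands. Also
\begin{equation}\label{eq:second-order}
  \Bigl[d,\sum_{s<r}\eta_s\eta_r\Bigr]
     =\sum_r(x_{r-1}+x_r)\eta_r-(x_0+x_m)\eta .
\end{equation}
Use primes for the second strand, and add the two identities
\eqref{eq:second-order}.

Each vertex is passed twice, and the two passages have opposite $\eta$'s, because
the four variables sum to zero. Hence $\eta'=-\eta$. If the passages through $c$
enter by $y_i$ and $y_j$ and leave by $y_l$ and $y_k$ respectively, then together
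they contribute
\[
    \pm\bigl((y_l-y_i)-(y_k-y_j)\bigr)\xi_c=\pm2(y_l+y_j)\xi_c
\]
to the sums on the right. This is $\pm2V'_c\xi_c$ with $V'_c\ne V_c$, so it is
null-homotopic. It follows that
\[
    (x_0+x_m-x'_0-x'_{m'})\eta=2(x_m-x'_0)\eta
\]
is null-homotopic. The factor $x_m-x_0'$ is, up to sign, one of the two variables
other than $V$. Reversing the orientation of the second strand leaves $\eta$
unchanged and gives the other one.
\end{proof}

This proves the earlier assertion about $C(T)$. It also applies to the
quarter-turn $\iota M$, which exchanges the types $X$ and $Z$, and to the sum
$M_1*M_2$, obtained by placing $M_1$ to the left of $M_2$, provided that they are
not both of type $Z$. The mapping cone of multiplication by a homogeneous element
of $R$ on $M$ plainly has the same type as $M$.

\paragraph{Rescaling.} For $\phi=(a,b,c)\in(\C^*)^3$, define $\phi M$ by
substituting $(aX,bY,cZ)$ for $(X,Y,Z)$ and multiplying $d$ by $(abc)^{-1/2}$.
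This preserves the type. Up to isomorphism, it changes $D(M)$ by rescaling the
generators of $\B$. So it preserves strings, and it multiplies the monodromy of a
band by
\begin{equation}\label{eq:monodromy}
      a^{w_X}b^{w_Y}c^{w_Z}.
\end{equation}

\begin{lemma}\label{lem:symmetry}
If $\phi=(1,1,\lambda)$, then $\phi(M_1*M_2)\cong\phi M_1*\phi M_2$.
\end{lemma}

\begin{proof}
The two vertices and the outer boundary have the same variable $Z$. The edge ring
is
\[
    \C[Z,X_1,Y_1,X_2,Y_2]/(Y_1-X_1-X_2-Y_2),
\]
and the other outer variables are $X=X_1+X_2$ and $Y=X_1+Y_2$. Rescaling $Z$ is
therefore an automorphism of the edge ring which induces $\phi$ on all three
copies of $R$.
\end{proof}

\paragraph{Closing up.} Place $M$ and $M'$ side by side, and join the outer top
ends and the outer bottom ends. The tensor product is $M\otimes_R\rho^*M'$, where
$\rho$ changes the sign of $X$. Write $\langle M,M'\rangle$ for the bigraded
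space obtained by taking homology with respect to $d_0$ and then $d_1$. It is
finite-dimensional in each bidegree. The strands close up to a single circle
exactly when the two types are different. The closed diagram with three vertices
in a row is cyclically symmetric, so
\begin{equation}\label{eq:cyclic}
 \langle M_1*M_2,M_3\rangle\cong\langle M_1,M_2*M_3\rangle
     \cong\langle M_2,M_3*M_1\rangle .
\end{equation}

For $M'$ of finite rank, put $M'^\dagger=\Hom_R(\rho^*M',R)\langle1\rangle$. This
operation is an involution up to isomorphism, and it fixes $\circ$ and $\bullet$.
Transposing $\xi$ and the null-homotopies shows that it preserves types. By
construction,
\begin{equation}\label{eq:pairing}
   \langle M,M'\rangle\cong H^*\Hom_{\B}\bigl(D(M'^\dagger),D(M)\bigr).
\end{equation}

\section{The four-periodic complex}
\label{sec:periodic}

Put $N=[Y;XZ]$. In the homotopy category of factorizations there are two skein
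triangles with $N$ as a common vertex,
\[
 \circ\xrightarrow{S}\bullet\longrightarrow N\longrightarrow\circ\langle1\rangle,
 \qquad
 N\longrightarrow\bullet\xrightarrow{S'}\circ\longrightarrow N\langle1\rangle .
\]
Splicing them at $N$, as in the octahedral diagram of \cite{KM}, gives a complex
of period four:
\begin{equation}\label{eq:periodic}
 \cdots\longrightarrow\bullet\xrightarrow{X}\bullet\xrightarrow{S'}\circ
   \xrightarrow{Z}\circ\xrightarrow{S}\bullet\longrightarrow\cdots .
\end{equation}
In $\Sigma$, it describes a loop around $*$. Because it is made from exact
triangles, its four-fold Massey product is the identity, as we now check.

The differential graded algebra of endomorphisms of $\circ\oplus\bullet$ has a
minimal $A_\infty$ model on $\B$. Its operations of odd order vanish by parity, so
$m_4$ is a Hochschild cocycle. Give $X$, $Y$, $Z$ the standard basis of $\Z^3$ as
weights, give $S$ and $S'$ the weight $(0,\frac12,0)$, and give $d$ the weight
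$(\frac12,\frac12,\frac12)$. We choose the model to be homogeneous. Then $m_4$
lowers weight by $(1,1,1)$.

\begin{lemma}\label{lem:massey}
On any four consecutive maps of \eqref{eq:periodic}, the value of $m_4$ is $\pm1$.
\end{lemma}

\begin{proof}
Between any two of our factorizations, let $\kappa$ be the odd map with
$f\mapsto e$, $e\mapsto0$, and let $\nu$ be the one with $e\mapsto f$,
$f\mapsto0$. Let $\pi=(1,0):\bullet\to\circ$. For the four maps displayed in
\eqref{eq:periodic}, we have
\begin{gather*}
   S'X=[d,\kappa],\qquad ZS'=[d,\nu],\qquad SZ=[d,\nu],\\
   \nu X-Z\kappa=[d,\pi],\qquad S\nu-\nu S'=0 .
\end{gather*}
So the Massey product is represented by $S\pi+\nu\kappa=(1,0)+(0,1)=1$. There is
no indeterminacy among homogeneous choices, because there is no odd cohomology and
$\B$ has no element with a negative weight. Thus $m_4(S,Z,S',X)=\pm1$. The
cocycle identity, applied to five consecutive maps, shows that shifting the
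sequence by one place changes the value at most by a sign.
\end{proof}

\begin{proposition}\label{prop:four}
Let $M$ be a filtered factorization. A band of non-zero class in $D(M)$ cannot
contain four consecutive arrows which point the same way and are labelled by
consecutive maps of \eqref{eq:periodic}.
\end{proposition}

\begin{proof}
For any complex $(D,d)$ over $\B$, the expression $m_4(d,d,d,d)$ is a chain map
of degree $4$. Its homotopy class is the action of the Hochschild class $[m_4]$,
so it is natural in $D$ (see \cite{Lowen}). Now $M$ is a twisted complex over the
endomorphism algebra of $\circ\oplus\bullet$. Transferred to the minimal model,
it has differential $\delta_1+\delta_3+\cdots$, where $\delta_1$ is the
differential of $D(M)$ and the even terms vanish by parity. The Maurer--Cartan
equation in degree $4$ says that
$m_4(\delta_1,\delta_1,\delta_1,\delta_1)=\pm[\delta_1,\delta_3]$. So the chain
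map is null-homotopic on $D(M)$, and hence on each band in it.

All labels in a band have positive $q$-degree, so a null-homotopic endomorphism
has no component of weight zero. The weight-zero part of $m_4(d,d,d,d)$ is a sum
over directed paths of four arrows with total weight $(1,1,1)$. Since the labels
alternate, these are exactly the paths in the statement, and each contributes an
invertible matrix by Lemma~\ref{lem:massey}. Such a term must cancel against a
second path with the same ends. The arrows of a band cannot all point the same
way, so the cycle then has length $8$ and consists of these two paths. In that
case its class is zero.
\end{proof}

\section{The chain-homotopies}
\label{sec:homotopies}

We next read off the restrictions imposed by the homotopy $\xi$. Write
$\psi[v\to v']$ for the component of an endomorphism $\psi$ of a band between two
vertices, and $\psi[v\to v']_0$ for its coefficient of weight zero.

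\begin{proposition}\label{prop:homotopies}
Consider a band in $D(M)$, where $M$ has type $X$.
\begin{enumerate}
\item No arrow is labelled $X^k$ with $k\ge2$.
\item Let $v_0\to v_1\to\dots\to v_r$ be a directed path whose arrows are
labelled $X$ or $Y$, which contains an arrow labelled $X$, and which is maximal
among such paths. Then it can be prolonged at one end, as a directed path, by an
arrow labelled $S^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\bullet$ vertex $v$ meets just one arrow labelled by a power of $X$. The
coefficient of $X$ in $(d\xi+\xi d)[v\to v]$ is the identity, so that power is the
first. This proves the first part.

For the second part, note that all the $v_i$ are $\bullet$ vertices, and change
bases so that the matrices along the path are identities. The same coefficient
shows that $\xi[v_i\to v_{i-1}]_0$ is the identity of $W$ whenever the $i$-th
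arrow is labelled $X$.

For an endomorphism $\psi$ of degree $-1$, define $c_i(\psi)$ to be the trace of
the coefficient of $Y$ in $\psi[v_i\to v_{i-1}]$ if the $i$-th arrow is labelled
$X$, and the trace of the coefficient of $X$ if it is labelled $Y$. If the path
has $m\ge1$ arrows labelled $X$, then
\begin{equation}\label{eq:trace}
      \sum_{i=1}^r c_i(Y\xi)=m\dim W\ne0 .
\end{equation}

On the other hand, $Y\xi=du-ud$ for some $u$ of degree $-2$. Let $U_i$ be the
trace of $u[v_i\to v_{i-2}]_0$ for $2\le i\le r$, and put $U_1=U_{r+1}=0$. A
contribution to $c_i(du-ud)$ uses an arrow into $v_{i-1}$ or an arrow out of
$v_i$. Suppose the path cannot be prolonged by $S^1$. By maximality, any arrow
into $v_0$ or out of $v_r$ is then labelled $S^l$ with $l\ge3$, and it contributes
nothing. Hence $c_i(du-ud)=U_i-U_{i+1}$. These terms sum to zero, contradicting
\eqref{eq:trace}.
\end{proof}

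\section{Topology of the shared curves}
\label{sec:curves}

Identify $\Sigma$ with the quotient of $\R^2\setminus\Z^2$ by the group generated
by the half-turns about lattice points, with
\[
   p_Y=(0,0),\qquad p_X=(1,0),\qquad p_Z=(0,1),\qquad *=(1,1).
\]
The arcs $\bullet$ and $\circ$ are horizontal and vertical unit intervals. The
group $\PSL_2(\Z)$ acts affinely on $\Sigma$, fixing $*$ and permuting the other
punctures. It is generated, even as a monoid, by the quarter-turn and the
half-twist $\tau$ along $\bullet$. Their product is the symmetry of order three
which permutes the vertices of a skein triangle.

\begin{lemma}\label{lem:twist}
If $\gamma$ occurs in type $V$, and $g\in\PSL_2(\Z)$ takes $p_V$ to $p_{V'}$,
then $g\gamma$ occurs in type $V'$.
\end{lemma}

\begin{proof}
For the quarter-turn, use $\iota M$. For the half-twist, use $M*\sigma$, whose
type is the required one by Lemma~\ref{lem:type}. We must check that the
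differential graded functor $D\mapsto D*\sigma$ moves curves by a half-twist.

It is an equivalence, by the second Reidemeister move. It sends $\circ$ to
$\sigma$, and sends $\bullet$ to a shift of itself, by the first. These are the
objects given by the images of the two arcs under the half-twist $\tau$, taken in
the appropriate direction. Composing with the inverse of the equivalence in (C3),
and with a shift, we obtain an equivalence which fixes $\circ$ and $\bullet$.
Since $\B$ lies in a single homological degree, this composite is induced by an
automorphism of $\B$ fixing the two idempotents. Such an automorphism preserves
the annihilator of $S$ in each endomorphism ring, hence both branches of each
ring, and so it just rescales $X$, $Z$, $S$ and $S'$. It does not change curves.
\end{proof}

\paragraph{Taut curves.} For the rest of this section, $\gamma$ is the curve of a
band of non-zero class. By \eqref{eq:sum-zero}, it is not a loop around a single
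puncture. The metric completion $\hat\Sigma$ of the universal cover of $\Sigma$ is
a CAT(0) square complex, with infinite cone angle at each lifted puncture. So
$\gamma$ has a geodesic axis in $\hat\Sigma$ \cite{BH}. After sliding the axis
across a flat strip if necessary, we can take it to be a chain of
\emph{segments}: straight arcs between punctures, with no puncture in the
interior. Consecutive segments make an angle of at least $\pi$, and $\gamma$ is
obtained by following the segments and turning about the punctures through these
angles. We say that there is a \emph{bend} where the angle exceeds $\pi$. Where
there is no bend, the curve in $\Sigma$ makes one full turn and returns along the
same segment. These notions are preserved by $\PSL_2(\Z)$.

The lifts of $\circ$ and $\bullet$ form a tree in $\hat\Sigma$, and the band is
read from the axis of $\gamma$ in this tree. Call a segment starting at $*$ a
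\emph{spoke} if its slope is $0$, $\infty$ or $\pm1$. Around each vertex of the
tree, spokes alternate with edges. Every segment divides $\hat\Sigma$ in two, and
the geodesic axis and the tree axis have the same two ends. We use two
observations.

\begin{enumerate}
\item[(a)] If the geodesic axis passes through $p$, then any segment from $p$
lying strictly inside its angle separates the two ends. Indeed, the axis cannot
meet that segment again, by uniqueness of geodesics.
\item[(b)] A spoke ending at a vertex $v$ of the tree separates the two ends
exactly when the tree axis passes through $v$ and turns past that spoke. The
exponent of the arrow at $v$ is the number of such spokes.
\end{enumerate}

\begin{lemma}\label{lem:no-bend}
If $\gamma$ occurs in type $V$, then it has no bend at $p_V$ or at $*$.
\end{lemma}

\begin{proof}
At a bend there is an open interval of directions which, together with their
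rotations through $\pi$, lie strictly inside the angle.

If the bend is at $p_V$, choose a segment to $*$ with direction in this interval.
By Lemma~\ref{lem:twist}, we can assume that $V=X$ and that the segment is a
spoke. By (a) and (b), the band has an arrow $X^k$ with $k\ge2$. This contradicts
Proposition~\ref{prop:homotopies}.

If the bend is at $*$, choose two directions in the interval whose slopes are
Farey neighbours. By Lemma~\ref{lem:twist}, we can assume that they are adjacent
spokes. Then six consecutive spokes lie inside the angle. The tree axis passes
through their six endpoints, which are consecutive vertices on the line of the
tree that encircles this lift of $*$. The arrows at the middle four vertices are
consecutive maps of \eqref{eq:periodic}, pointing the same way. This contradicts
Proposition~\ref{prop:four}.
\end{proof}

\begin{lemma}\label{lem:no-segment}
If $\gamma$ occurs in type $V$, then each of its segments ending at $p_V$ has its
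other end at $*$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:twist}, we can assume that $V=X$ and that the
segment is $\bullet$. Consider the maximal straight stretch of the geodesic axis
containing it. By Lemma~\ref{lem:no-bend}, this stretch is the whole axis, or it
ends in bends at two lifts of $p_Y$. By (a) and (b), the tree axis contains the
stretch. The arrows at its interior vertices are labelled $X$ and $Y$, and the
arrow at each bend is labelled $S^l$ with $l\ge2$.

We claim that if $l=2$, then the next arrow beyond the bend points the opposite
way from the arrow at the bend. Say that the axis arrives heading east and turns
anticlockwise about $p_Y$. The tree axis leaves along the edge $E$ heading east.
The geodesic axis turns further than this, so its forward end lies on the north
side of $E$. At the far end of $E$, the tree axis must therefore turn to the north
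side, which is clockwise about $p_X$. This proves the claim.

Now take an arrow labelled $X$ in the stretch, and the maximal directed path of
arrows labelled $X$ or $Y$ through it. By the claim, the path does not continue
past the arrow at either bend. So neither of its ends is adjacent to an arrow
labelled $S^1$. This contradicts the second part of
Proposition~\ref{prop:homotopies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Let $\gamma$ occur in the types $V$ and $V'$, and let $V''$ be the third variable.
We may assume that its class is non-zero. A segment has distinct punctures at its
ends, so one which avoids $*$ ends at $p_V$ or $p_{V'}$. By
Lemma~\ref{lem:no-segment}, every segment of $\gamma$ therefore has an end at $*$.

By Lemma~\ref{lem:no-bend}, the curve returns along the same segment whenever it
reaches $*$, $p_V$ or $p_{V'}$. If some segment ends at $p_V$ or $p_{V'}$, then
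$\gamma$ just runs back and forth along that segment. Otherwise all the segments
join $*$ to $p_{V''}$, and each is traversed out to $*$ and back. In either case,
$\gamma$ is a product of conjugates of loops about $*$ and about one other
puncture. A loop about $*$ has class $\pm(1,1,1)$, so two coordinates of $w$ are
equal. The theorem follows from \eqref{eq:sum-zero}.
\end{proof}

\section{Completing the proof}
\label{sec:completing}

Theorem~\ref{thm:shared} allows rigidity to be tested with a single one-parameter
group.

\begin{proposition}\label{prop:criterion}
For $M$ of type $V$, the following are equivalent:
\begin{enumerate}
\item $M$ is rigid;
\item $\langle\phi M,M'\rangle\cong\langle M,M'\rangle$ for every $M'$ of a type
other than $V$ and every $\phi\in(\C^*)^3$;
\item the same holds for every such $M'$ and every $\phi=(1,1,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
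By \eqref{eq:pairing}, (C1) and (C2), the dimension of
$\langle\phi M,M'\rangle$ depends on $\phi$ only through the extra summands from
pairs of bands, in $D(M)$ and $D(M'^\dagger)$, on the same curve. If $M$ is rigid,
all such bands have class zero, and \eqref{eq:monodromy} shows that $\phi$ does
not change them. So the first condition implies the second, which implies the
third.

Suppose that $M$ is not rigid. We can choose $M'$ so that $D(M)$ and
$D(M'^\dagger)$ share a curve of non-zero class. By Theorem~\ref{thm:shared}, this
curve has $w_Z\ne0$. Take $\phi=(1,1,\lambda)$. The extra summands from curves
with $w_Z=0$ do not depend on $\lambda$. Those from curves with $w_Z\neq0$ all
vanish for generic $\lambda$, but at least one of them is non-zero for a value of
$\lambda$ at which two eigenvalues agree. So the third condition fails.
\end{proof}

\begin{proposition}\label{prop:sum-rigid}
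If $M_1$ and $M_2$ are rigid, and are not both of type $Z$, then $M_1*M_2$ is
rigid.
\end{proposition}

\begin{proof}
Let $M_3$ have a type different from that of $M_1*M_2$, and let
$\phi=(1,1,\lambda)$. The strands of the closed diagram with three vertices form a
single circle. By Lemma~\ref{lem:type}, $\phi M_2*M_3$ therefore has a type
different from that of $M_1$, and $M_3*M_1$ has a type different from that of
$M_2$. We now use Lemma~\ref{lem:symmetry}, the symmetry \eqref{eq:cyclic}, and
the rigidity of $M_1$ and $M_2$ in turn:
\[
\begin{aligned}
 \langle\phi(M_1*M_2),M_3\rangle
   &\cong\langle\phi M_1,\phi M_2*M_3\rangle
    \cong\langle M_1,\phi M_2*M_3\rangle\\
   &\cong\langle\phi M_2,M_3*M_1\rangle
    \cong\langle M_2,M_3*M_1\rangle\\
   &\cong\langle M_1*M_2,M_3\rangle .
\end{aligned}
\]
So $M_1*M_2$ satisfies the third condition of Proposition~\ref{prop:criterion}.
\end{proof}

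\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
A crossing is rigid, because its complex contains no bands. Quarter-turns preserve
rigidity, by Lemma~\ref{lem:twist}. Since $T$ has no closed components, no sum in
its construction has both summands of type $Z$. The theorem follows by induction
from Proposition~\ref{prop:sum-rigid}.
\end{proof}

\section{Deducing the results on mutation}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Giving a half-turn to $T$ or to $T'$ produces the same knot, so we can suppose
that $T$ is arborescent. Choose an arborescent diagram for $T$ and a connected
diagram for $T'$. Since $K$ is a knot, neither has closed components, and $C(T)$
and $C(T')$ have different types. Let $M'$ be the mapping cone of $y_1^j$ on
$C(T')$. The complex $P(K)$ is free over $\C[x]$, by Lemma~\ref{lem:deloop}, so
\[
     H^*\bigl(P(K)/x^j\bigr)\cong\langle C(T),M'\rangle
\]
up to a shift.

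Let $\mu T$ be the tangle after the half-turn. Its diagram has the same abstract
graph as that of $T$, and the same ordered pair of smoothings at each crossing.
The four variables at each crossing, and the four at the boundary, are permuted by
an element of the Klein $4$-group. A non-trivial such permutation changes the
signs of two of $X$, $Y$, $Z$, and it preserves $\sigma$ and $\sigma'$ up to
isomorphism. Thus $C(\mu T)\cong\phi C(T)$, where $\phi$ has two entries $-1$ and
one entry $1$. By Theorem~\ref{thm:rigid} and Proposition~\ref{prop:criterion},
\[
     \langle C(\mu T),M'\rangle\cong\langle C(T),M'\rangle .
\]
With the orientation of $T'$ fixed, the two strands of $T$ either both keep their
orientations or are both reversed. So the signs of the crossings are unchanged,
and the shifts for $K$ and $K'$ are the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:permute}]
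A half-turn of $T_i+T_{i+1}$ about the vertical axis gives
$\mu T_{i+1}+\mu T_i$. Two more half-turns give $T_{i+1}+T_i$. Each of the three
steps is a mutation of an arborescent tangle, and adjacent transpositions generate
all permutations.
\end{proof}

\begin{remarks}
The proof applies to any tangle whose complex is rigid. This includes every tangle
without closed components that is built, by sums and quarter-turns, from tangles
whose bands all have class zero. For a given tangle, that hypothesis is a finite
computation.

Characteristic zero is used in \eqref{eq:trace}, so we make no claim for other
coefficients.

For two arbitrary tangles, the step that is missing is an analogue of
Lemma~\ref{lem:symmetry} for diagrams other than sums. Theorem~\ref{thm:shared}
still applies. A mutation multiplies the monodromy on a curve of class
$(n,n,-2n)$ by $1$ or $(-1)^n$. So if two mutant knots have different rational
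Khovanov homology, then neither tangle is arborescent, and the complex of each
contains a closed curve of such a class with $n$ odd. We do not know whether any
tangle does.
\end{remarks}

\end{document}
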